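\documentclass[a4paper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ord}{ord}
\newcommand{\bd}{\boldsymbol{\cdot}}
\newcommand{\vv}{\mathsf v}
\newcommand{\CC}{\mathcal C}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.} }
\newcommand{\pf}[1]{\smallskip\noindent{\sl Proof of #1.} }

\title{The Gao-Zhuang conjecture for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a finite group $G$, let $\mathsf d(G)$ be the maximal length of a
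product-one free sequence over $G$, and let $E(G)$ be the least length
that forces a product-one subsequence with exactly $|G|$ terms. Gao
proved in 1996 that $E(G)=\mathsf d(G)+|G|$ when $G$ is abelian, and in
2005 Gao and Zhuang conjectured that commutativity is not needed.

We prove this conjecture for every finite group. More generally, if
$N\ge |G|$ is a multiple of the exponent of $G$, then any
$N+\mathsf d(G)$ elements of $G$ include $N$ whose product, in some
order, is the identity. The method also gives an ordering theorem: if
every proper subgroup $K$ omits at least $|G:K|-1$ terms of a sequence,
then the products of its terms, taken in all orders, fill a coset of the
commutator subgroup.
\end{abstract}

\noindent\textbf{Keywords.}
Zero-sum; Gao-Zhuang conjecture; Gao constant; Davenport constant;
product-one sequence; Erd\H{o}s-Ginzburg-Ziv theorem.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
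Primary 11B75; Secondary 20D60.

\section{Introduction}

Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} showed that among any $2n-1$
elements of a cyclic group of order $n$ there are $n$ with sum zero.
Much of zero-sum theory has grown from this statement; see
\cite{GGsurvey}. In an arbitrary finite group $G$ one calls a sequence
\emph{product-one} if some ordering of its terms has product $1$. The
Gao constant $E(G)$ is the least length that forces a product-one
subsequence with $|G|$ terms, and the small Davenport constant
$\mathsf d(G)$ is the greatest length of a sequence with no nonempty
product-one subsequence. Olson \cite{Olson1976} proved that
$E(G)\le 2|G|-1$ for all $G$.

Gao \cite{Gao1996} found that $E(G)=\mathsf d(G)+|G|$ when $G$ is
abelian, and Gao and Zhuang \cite{ZG} conjectured this identity for all
finite groups. It has since been established one family at a time. Bass
\cite{Bass} treated the dihedral and dicyclic groups and the groups of
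order $pq$. Various metacyclic groups were handled by Han \cite{Han},
Han and Zhang \cite{HanZhang}, Qu and Li \cite{QuLi}, and Oh, Ribas,
Zhao and Zhong \cite{ORZZ}, among others. Qu, Gao and Li settled the
groups with a cyclic subgroup whose index is the least prime divisor of
$|G|$ (see \cite[Lemma~2.2]{Qu}). Godara and Sarkar \cite{GS} dealt with
the Heisenberg group of order $27$. Qu and Wang \cite{QuWang} extended
this to order $p^3$ for every odd prime $p$, building on Volkmann's
computation \cite{Volkmann} of its small Davenport constant.

For general groups, the strongest earlier result known to us is the
recent theorem of Qu \cite{Qu}. If $G$ is noncyclic and $p$ is the least
prime divisor of $|G|$, then $E(G)\le |G|+|G|/p+p-2$, and
$E(G)\le |G|+|G|/p-1$ unless $G$ has a cyclic subgroup of index $p$.
This proves conjectures of Gao and Li \cite{GaoLi} and of Han
\cite{Han}, but does not compare $E(G)$ with $\mathsf d(G)$. Our main
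result proves the Gao-Zhuang conjecture in full.

\begin{theorem}\label{theorem:main}
Every finite group $G$ satisfies
$$E(G)=\mathsf d(G)+|G|.$$
More generally, let $N\ge |G|$ be a multiple of $\exp(G)$. Then every
sequence over $G$ of length $N+\mathsf d(G)$ has a product-one
subsequence of length $N$, and $N+\mathsf d(G)$ is the least length with
this property.
\end{theorem}

For abelian groups the second assertion is also due to Gao
\cite{Gao2003}. Qu's bounds follow from Theorem~\ref{theorem:main} and
known estimates for $\mathsf d(G)$; see Corollary~\ref{corollary:bounds}.

The difficulty in the nonabelian case is to order the selected terms.
Write $\pi(W)$ for the set of products of all orderings of a sequence
$W$. This set lies in one coset of the commutator subgroup $G'$. Our
second result says that it is the whole coset unless $W$ is concentrated
in a subgroup.

\begin{theorem}\label{theorem:order}
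Let $W$ be a sequence over a finite group $G$. Suppose that, for every
proper subgroup $K$ of $G$, at least $|G:K|-1$ terms of $W$ lie outside
$K$. Then $\pi(W)$ is a coset of $G'$.
\end{theorem}

When $W$ lists each element of $G$ once, this is the theorem of D\'enes
and Hermann \cite{DH}. The bound $|G:K|-1$ cannot be lowered in general.
In the dihedral group of order $2p$, with $p$ an odd prime, take $2p$
copies of a reflection $s$ and $p-2$ copies of a nontrivial rotation.
The hypothesis fails only for $K=\langle s\rangle$, and only by one,
while $|\pi(W)|=p-1<|G'|$.

From Gao's proof \cite{Gao1996} we take the ideas of translating by a
frequent term $g$ and of adjusting the length with short subsequences.
In a nonabelian group they yield a subsequence $W$ of the correct length
that becomes product-one after auxiliary elements of $\langle g\rangle$
are inserted. The new ingredient is Proposition~\ref{proposition:key}:
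the auxiliary elements can be removed unless some subgroup $K$ with
$g\notin K$ omits at most $|G:K|-2$ terms of $W$. To prove it we view an
ordering as a path together with closed walks that can be detached and
reattached. Manipulations of this kind are familiar from work on the
large Davenport constant \cite{GeGr,Gr}. It then remains to choose $g$
and $W$ so that no such subgroup can occur. No analysis of solvable or
simple groups is needed, and neither is the value of $\mathsf d(G)$.

Section~2 fixes the notation. Section~3 states the results we quote and
proves some elementary lemmas. Section~4 contains the key proposition
and the proof of Theorem~\ref{theorem:order}, and Section~5 contains the
proof of Theorem~\ref{theorem:main}.

\section{Notation and terminology}

All groups are finite and written multiplicatively. We write $Z(G)$ for
the center of $G$, $\exp(G)$ for its exponent, and $[a,b]$ for the set
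of integers from $a$ to $b$.

A \emph{sequence} over $G$ is a finite unordered list of elements of
$G$, with repetition allowed. Concatenation is denoted by $\bd$, and
$g^{[k]}$ consists of $k$ copies of $g$. For a sequence $S$ we write
$|S|$ for its length, $\vv_g(S)$ for the multiplicity of $g$, and
$\mathsf h(S)$ for the largest multiplicity. The notation $T\mid S$ means
that $T$ is a subsequence of $S$, and then $S\bd T^{[-1]}$ is what
remains after $T$ is deleted. For $X\subseteq G$, the terms of $S$ lying
in $X$ form the sequence $S_X$.

A sequence $S$ is \emph{product-one} if $1\in\pi(S)$; we include the
empty sequence. The product-one sequences over a group $K$ form a set
$\mathcal B(K)$ closed under concatenation. The \emph{large Davenport
constant} $\mathsf D(G)$ is the greatest length of a product-one sequence
over $G$ that is not a concatenation of two nonempty product-one
sequences.

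An ordering of a sequence is called a \emph{word}, and its entries are
its \emph{letters}. Letters in different positions are regarded as
different even if they have the same value. A \emph{subword} consists of
consecutive letters, and may be empty. A cyclic shift of a word with
product $1$ again has product $1$. Such a word can therefore be written
around a circle, and we then call it a \emph{cycle}. The subwords of its
cyclic shifts are its \emph{arcs}. Complementary arcs have inverse
products.

\begin{definition}
Let $K$ be a subgroup of $G$, and let $g\in G$.
\begin{itemize}
\item A sequence $W$ over $G$ is \emph{$K$-balanced} if $W\bd Y$ is
product-one for some $Y\in\mathcal B(K)$.
\item A sequence $U$ over $G$ is a \emph{$g$-block} if
$U\bd(g^{-1})^{[|U|]}$ is product-one.
\item A \emph{$g$-ladder} in a sequence $S$ is a list $U_1,\ldots,U_s$
of nonempty $g$-blocks such that $U_1\bd\ldots\bd U_s\mid S$ and
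$|U_i|\le 1+|U_1|+\cdots+|U_{i-1}|$ for all $i$. Its \emph{length} is
$|U_1|+\cdots+|U_s|$.
\end{itemize}
\end{definition}

Thus $\{1\}$-balanced means product-one, and a $K$-balanced sequence is
balanced for every subgroup containing $K$. The one-term sequence $g$ is
a $g$-block, and a concatenation of $g$-blocks is a $g$-block. If the
translated sequence $(y_1g^{-1})\bd\ldots\bd(y_kg^{-1})$ is product-one,
then $y_1\bd\ldots\bd y_k$ is a $g$-block. So is every product-one
sequence whose length is divisible by $\ord(g)$.

\section{Some necessary lemmas}

We first state the known results that will be used.

\begin{lemma}[Olson \cite{Olson1984}]\label{lemma:olson}
Let $X$ and $B$ be nonempty subsets of a finite group, with $1\in B$.
Then $XB=X\langle B\rangle$ or $|XB|\ge |X|+|B|/2$.
\end{lemma}

\begin{lemma}\label{lemma:davenport}
Let $G$ be a noncyclic group, and let $p$ be the least prime divisor of
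$|G|$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Olson and White \cite{OW})} $\mathsf d(G)\le |G|/2$.
\item \textup{(Grynkiewicz \cite{Gr})} $\mathsf D(G)\le 2|G|/p$.
Moreover, $\mathsf D(G)\le 3|G|/4$ unless $G$ is dihedral of order $2m$
with $m$ odd.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{EGZ,Bass}]\label{lemma:dihedral}
If $G$ is cyclic or dihedral, then $E(G)=\mathsf d(G)+|G|$.
\end{lemma}

The next lemma is a standard consequence of Kemperman's theorem
\cite{Kemperman}, which states that $|XY|\ge |X|+|Y|-1$ whenever some
element has exactly one representation $xy$ with $x\in X$ and $y\in Y$.

\begin{lemma}\label{lemma:short}
Let $T$ be a sequence over a group $K$ that has no product-one
subsequence with length in $[1,b]$, where $b\ge1$. Then
$$\sum_{y\in K}\min\{\vv_y(T),b\}\le |K|-1.$$
In particular, any $|K|$ terms from $K$ contain a nonempty product-one
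subsequence.
\end{lemma}

\begin{proof}
Note that $1$ is not a term of $T$. For $i\in[1,b]$ put
$A_i=\{1\}\cup\{y:\vv_y(T)\ge i\}$. By hypothesis, the only
representation of $1$ in $A_1\cdots A_i$ is the trivial one. Repeated
use of Kemperman's theorem gives
$|K|\ge|A_1\cdots A_b|\ge 1+\sum_{i=1}^b(|A_i|-1)$, as required. For the
last assertion take $b=|K|$.
\end{proof}

\begin{lemma}\label{lemma:balanced}
Let $W$ be a sequence over $G$, and let $K$ be a subgroup of $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\pi(W)\subseteq G'$, then $W$ is $G$-balanced.
\item If $W$ is $\langle K,x\rangle$-balanced, then $W\bd x^{[a]}$ is
$K$-balanced for some nonnegative multiple $a$ of $|G|$.
\item Let $y=hy'h'$ with $h,h'\in K$. Then $W\bd y$ is $K$-balanced if
and only if $W\bd h\bd y'\bd h'$ is $K$-balanced.
\item If $W$ is $Z(G)$-balanced, then $W$ is product-one.
\end{enumerate}
\end{lemma}

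\begin{proof}
(i) The product of an ordering of $W$ can be cancelled by a product of
commutators. Each commutator $ghg^{-1}h^{-1}$ is the product of an
ordering of the product-one sequence $g\bd g^{-1}\bd h\bd h^{-1}$.

(ii) Take $Y\in\mathcal B(\langle K,x\rangle)$ such that $W\bd Y$ is
product-one. By writing each term of $Y$ as a product of elements of
$K\cup\{x\}$, we may assume that all terms of $Y$ lie in that set. The
concatenation of $W$ with $|G|$ copies of $Y$ is product-one. It has the
form $W\bd x^{[a]}\bd Y'$, where $Y'$ is a sequence over $K$, and $a$
and all multiplicities in $Y'$ are divisible by $|G|$. Hence
$Y'\in\mathcal B(K)$.

(iii) In one direction, replace the letter $y$ by the letters $h,y',h'$.
In the other, replace $y'$ by $h^{-1},y,h'^{-1}$, and note that
$h\bd h^{-1}\bd h'\bd h'^{-1}\in\mathcal B(K)$.

(iv) Central letters with total product $1$ can be deleted from a word
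without changing its product.
\end{proof}

The following lemma is the selection step of Gao's argument, in the form
we need.

\begin{lemma}\label{lemma:ladder}
Let $N$ be a positive multiple of $\exp(G)$, and let $S$ be a sequence
over $G$ of length $N+\mathsf d(G)$. Suppose that $g^{[\kappa]}\mid S$
and that $S\bd(g^{[\kappa]})^{[-1]}$ contains a $g$-ladder of length at
least $\mathsf d(G)$. Then $S$ has a $\langle g\rangle$-balanced
subsequence $W$ with $|W|=N$ and $\vv_g(W)\ge\kappa$.
\end{lemma}

\begin{proof}
Let $U_1,\ldots,U_s$ be the ladder. By induction on $s$, every integer
from $0$ up to its length is the total length of some of the $U_i$. Let
$U_0$ be a longest $g$-block among the terms outside
$g^{[\kappa]}\bd U_1\bd\ldots\bd U_s$. Any $\mathsf d(G)+1$ terms contain
a nonempty $g$-block, as we see by translating them by $g^{-1}$. Hence
$g^{[\kappa]}\bd U_0\bd U_1\bd\ldots\bd U_s$ has length $N+c$ for some
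$c\in[0,\mathsf d(G)]$. Delete blocks among $U_1,\ldots,U_s$ of total
length $c$. What remains is a $g$-block $W$ of length $N$ containing
$g^{[\kappa]}$. Since $(g^{-1})^{[N]}\in\mathcal B(\langle g\rangle)$,
the sequence $W$ is $\langle g\rangle$-balanced.
\end{proof}

\section{Proof of Theorem \ref{theorem:order}}

Both theorems rest on the following proposition. Part (ii) is needed
only to deal with terms equal to $1$ in the proof of
Theorem~\ref{theorem:main}.

\begin{proposition}\label{proposition:key}
Let $K$ be a proper subgroup of $G$. Let $W$ be a sequence over $G$ that
is not $K$-balanced but is $\langle K,x\rangle$-balanced for every
$x\in G\setminus K$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $|W_{G\setminus K}|\le |G:K|-2$.
\item Suppose in addition that $K=\{1\}$, that $\mathsf h(W)\ge2$, and
that $W$ has no product-one subsequence with length in $[1,t+1]$, where
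$t\ge0$. Then
$$|W|\le\max\{|G|-t,\ \mathsf D(G)\}-2.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Call an element of $G$ \emph{outer} if it is not in $K$. We may assume
that $W$ has an outer term. Apply Lemma~\ref{lemma:balanced}(iii) to $K$
and to the subgroups containing it. This allows us to assume also that
outer terms of $W$ in the same double coset $KyK$ are equal. No change
is made when $K=\{1\}$.

Let $x$ be an outer term of $W$ of largest multiplicity, and let $v$ be
this multiplicity. By Lemma~\ref{lemma:balanced}(ii), there is a least
integer $a\ge0$ such that
$$x^a\in\pi\bigl(W\bd x^{[a]}\bd Y\bigr)
\quad\text{for some }Y\in\mathcal B(K).$$
Since $W$ is not $K$-balanced, $a\ge1$. A \emph{splitting} is a pair
$(P,Q)$ of sequences such that, for some $Y\in\mathcal B(K)$,
$$P\bd Q=W\bd x^{[a]}\bd Y,\qquad x^a\in\pi(P),\qquad 1\in\pi(Q).$$
Splittings exist, since $Q$ may be empty. In no splitting is $x$ a term
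of $Q$. Otherwise we could order $Q$ with product $1$ and last letter
$x$, place it after $P$, and cancel that letter. This would contradict
the minimality of $a$.

Fix a splitting in which the number $\ell$ of outer terms of $P$ is as
small as possible. Let $r$ be the number of outer terms of $Q$, and let
$A$ be the set of their values. Then
\begin{equation}\label{equation:count}
\ell+r=|W_{G\setminus K}|+a,\qquad
\vv_y(P)+\vv_y(Q)\le v\quad\text{for all }y\in A.
\end{equation}

From now on we regard $P$ as a word with product $x^a$ and $Q$ as a
cycle. Let $\QQ$ be the set of cycles obtainable from $Q$ by finitely
many moves of the following kinds.
\begin{enumerate}[label=(M\arabic*)]
\item Cut the cycle into two arcs of product $1$, shift each of these
words cyclically, and join them again.
\item Insert two consecutive letters $h,h^{-1}$ with $h\in K$.
\end{enumerate}
Every member of $\QQ$ forms a splitting with $P$. Let $R$ be the set of
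products of arcs of members of $\QQ$. Then $R=R^{-1}=KRK$.

\claim{1} Let $\alpha$ be an arc of a member of $\QQ$, with product $u$.
If a subword $w$ of $P$ has product in $KuK$, then $w$ does not contain
$x$, and $w$ has at most as many outer letters as $\alpha$.

\pf{Claim 1} Using (M2), we may extend $\alpha$ by letters from $K$ so
that it has the same product as $w$. Interchanging $w$ and $\alpha$ gives
a new splitting. Its second member does not contain $x$, and its first
member has at least $\ell$ outer terms. \qed

\medskip
The $j=v+a$ copies of $x$ cut $P$ into subwords:
$$P=P_0\,x\,P_1\,x\cdots x\,P_j.$$
Thus there are at least $v+2$ indices $i\in[0,j]$. Let $p_i$ be the
product of the letters preceding $P_i$. Let $X_i$ be the union of the
cosets $p_iuK$, where $u$ runs over the products of the prefixes of
$P_i$, including the empty prefix and $P_i$ itself. By Claim~1 with
$\alpha$ empty, two prefixes of $P$ determine the same left coset of $K$
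if and only if no outer letter separates them. Claim~1 also shows that a
subword containing $x$ never has its product in $R$. Hence
\begin{equation}\label{equation:separated}
\sum_{i=0}^j|X_i|=(\ell+1)|K|,\qquad
X_i^{-1}X_{i'}\cap R=\emptyset\quad\text{for }i\ne i'.
\end{equation}

Call a set $B\subseteq G$ \emph{admissible} if
$$1\in B=KB,\qquad BB^{-1}\subseteq R,\qquad A\subseteq\langle B\rangle.$$
Given such a set, put $\delta_i=(|X_iB|-|X_i|)/|K|\ge0$, and call the
index $i$ \emph{saturated} if $X_iB=X_i\langle B\rangle$.

\claim{2} Let $B$ be admissible.
\begin{enumerate}[label=(\alph*)]
\item We have $\ell+1+\sum_{i=0}^j\delta_i\le|G:K|$.
\item If $i$ is not saturated, then $\delta_i\ge |B|/(2|K|)$.
\item Let $I\subseteq[0,j]$ and $A'\subseteq A$. Assume that
$A'\subseteq B$ or that all indices in $I$ are saturated. Let $f_y$ be
the number of $i\in I$ for which the first outer letter of $P_i$ has
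value $y$. Then
$$\sum_{i\in I}\delta_i\ge\sum_{y\in A'}(|I|-f_y),
\qquad\text{and}\qquad f_y\le v-\vv_y(Q)\quad\text{for }y\in A'.$$
\end{enumerate}

\pf{Claim 2} Since $BB^{-1}\subseteq R$, the sets $X_iB$ are pairwise
disjoint by \eqref{equation:separated}. This gives (a), and (b) is
Lemma~\ref{lemma:olson}.

For (c), let $i\in I$. The sets $p_iKy$ with $y\in A'$ lie in $X_iB$.
They have size $|K|$, and they are pairwise disjoint because the double
cosets $KyK$ are distinct. Suppose that $p_iKy$ meets $X_i$. Then some
prefix of $P_i$ has product in $KyK$. By Claim~1, applied to a one-letter
arc, this prefix has exactly one outer letter. That letter lies in $KyK$
and so has value $y$. Summing over $i$ proves the first inequality. The
second follows from \eqref{equation:count}. \qed

\medskip
We next construct a large admissible set. The moves preserve the $r$
outer letters of $Q$. Call two of these letters \emph{linked} if no
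member of $\QQ$ has an arc of product $1$ containing exactly one of them.
This is an equivalence relation, and we call its equivalence classes
simply \emph{classes}. By (M2), every arc with product in $K$ contains
either all or none of the letters of a given class.

Let $\CC$ be a class. In a move (M1), all of $\CC$ lies in one of the two
arcs, so the move deletes an arc of product $1$ disjoint from $\CC$ and
inserts another such arc. A move (M2) only inserts such an arc.
Consequently the cyclic order of the letters of $\CC$, and the products
of the arcs between them, are the same in all members of $\QQ$.

Fix a letter $e_\CC\in\CC$. Consider the arcs that end with $e_\CC$ and
start immediately before or immediately after a letter of $\CC$, and let
$B_\CC$ be the set of their products. This set does not depend on the
member of $\QQ$ used. It contains $1$ and the value of $e_\CC$, and
$\langle B_\CC\rangle$ contains the value of every letter of $\CC$. Of
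these arcs, exactly $|\CC|-1$ begin with a letter of $\CC$ and do not
contain all of $\CC$. Let $B_\CC^*\subseteq B_\CC$ be the set of their
products.

We shall use the following observation.
\begin{itemize}
\item[$(\ast)$] Let a member of $\QQ$ be cut into arcs $w,w'$ of product
$1$, and regard each as a cycle. Let $\beta$ be an arc of $w$ with
product $b$, and $\beta'$ an arc of $w'$ with product $b'$. Then some
member of $\QQ$ has an arc with product $bb'^{-1}$, consisting of
$\beta$ followed by the complement of $\beta'$ in $w'$.
\end{itemize}
Indeed, shift $w$ and $w'$ so that they end with $\beta$ and $\beta'$,
respectively, and join them.

\claim{3} For all classes $\CC,\CC'$ we have
$B_\CC B_{\CC'}^{-1}\subseteq R$. The elements of $B_\CC^*$ determine
$|\CC|-1$ distinct cosets $Kb$. None of these is $K$, and none meets
$B_{\CC'}$ when $\CC'\ne\CC$.

\pf{Claim 3} Let $b,b'\in B_\CC$. The two corresponding arcs have the
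same end, so $bb'^{-1}$ or its inverse is the product of the arc between
their starting points. Hence $bb'^{-1}\in R$. If the two arcs begin with
different letters of $\CC$, this intermediate arc contains exactly one of
those letters, so $bb'^{-1}\notin K$. An arc defining an element of
$B_\CC^*$ contains part but not all of $\CC$, so its product is not in
$K$.

Now let $\CC'\ne\CC$, $b\in B_\CC$ and $b'\in B_{\CC'}$. Some member of
$\QQ$ can be cut into arcs $w$ and $w'$ of product $1$ containing $\CC$
and $\CC'$, respectively. Deleting an arc of product $1$ disjoint from a
class does not affect the products attached to that class. So $b$ and
$b'$ are products of arcs of the cycles $w$ and $w'$, and $(\ast)$ gives
$bb'^{-1}\in R$. If $b\in B_\CC^*$, the arc given by $(\ast)$ contains
part but not all of $\CC$, and so $bb'^{-1}\notin K$. \qed

\medskip
\pf{\textup{(i)}} Let $c$ be the number of classes, and put
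$B=K\cup\bigcup_\CC KB_\CC$. By Claim~3, the set $B$ is admissible and
$$|B|/|K|\ge 1+\sum_\CC(|\CC|-1)=1+r-c.$$
We show that $\sum_i\delta_i\ge r$.

If at most one index is unsaturated, apply Claim~2(c) to $v$ saturated
indices with $A'=A$. This gives
$\sum_i\delta_i\ge\sum_{y\in A}\vv_y(Q)=r$.

Otherwise, two unsaturated indices contribute at least $1+r-c$ by
Claim~2(b). Let $A'\subseteq B$ be the set of values of the letters
$e_\CC$. By Claim~2(c), any $v$ further indices contribute at least
$\sum_{y\in A'}\vv_y(Q)\ge c$. Again $\sum_i\delta_i\ge r$.

Now Claim~2(a) and \eqref{equation:count} give
$|W_{G\setminus K}|+a+1\le|G:K|$. Since $a\ge1$, this proves (i).

\medskip
\pf{\textup{(ii)}} Here $K=\{1\}$ and $v\ge2$, and $W$ has no term equal
to $1$. We discard all letters equal to $1$ and do not use (M2). Then
$P\bd Q=W\bd x^{[a]}$, and every letter is outer.

Suppose first that $Q$ is empty. Adjoin the single term $x^{-a}$ to $P$.
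The resulting product-one sequence is not a concatenation of two nonempty
product-one sequences, since that would give a splitting with smaller
$\ell$. Hence $|W|+a+1\le\mathsf D(G)$, and we are done.

Now let $Q$ be nonempty. Among all members of $\QQ$, choose a shortest
nonempty arc $Q_0=z_1\cdots z_m$ with product $1$. Its letters are terms
of $W$, so $m\ge t+2$, and they form a union of classes. Let $B_0$ be the
set of products of the suffixes of $Q_0$. The minimality of $m$ gives
$|B_0|=m$. Put
$$B=B_0\cup\bigcup_{\CC\text{ outside }Q_0}B_\CC.$$
Clearly $1\in B_0$, $B_0B_0^{-1}\subseteq R$ and
$A\subseteq\langle B\rangle$. By Claim~3, and by $(\ast)$ with $w'=Q_0$,
the set $B$ is admissible. As in Claim~3, $(\ast)$ also shows that
$B_\CC^*\cap B_0=\emptyset$ for every class $\CC$ outside $Q_0$.

Let $A_1\subseteq B$ be the set of values of the one-letter classes
outside $Q_0$. Let $r_2$ be the total number of letters in the other
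classes outside $Q_0$. Suppose that $y\in A_1$ is the product of a suffix
of $Q_0$ of length $k\in[1,m-1]$. Then $(\ast)$ produces an arc of
product $1$ and length $1+m-k$, so $k=1$. Thus $|A_1\cap B_0|\le1$. Since
$|\CC|-1\ge|\CC|/2$ when $|\CC|\ge2$, we obtain
\begin{equation}\label{equation:Bsize}
|B|\ge m,\qquad |B|\ge m-1+|A_1|+\frac{r_2}{2},\qquad
r\le m+r_2+\sum_{y\in A_1}\vv_y(Q).
\end{equation}

We shall prove that
\begin{equation}\label{equation:surplus}
\sum_{i=0}^{v+1}\delta_i\ge r+t.
\end{equation}
By Claim~2(a) and \eqref{equation:count}, this yields
$|W|+a+1+t\le|G|$, which completes the proof of (ii). We distinguish
three cases according to the number of unsaturated indices in $[0,v+1]$.

\smallskip
\noindent\emph{Case 1: at least four indices are unsaturated.}
Four of them contribute at least $2|B|$. By Claim~2(c) with $A'=A_1$, the
other $v-2$ indices contribute at least
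$\sum_{y\in A_1}(\vv_y(Q)-2)$. By \eqref{equation:Bsize}, the total is at
least
$$2m-2+r_2+\sum_{y\in A_1}\vv_y(Q)\ge r+m-2\ge r+t.$$

\smallskip
\noindent\emph{Case 2: exactly three indices are unsaturated.}
Apply Claim~2(c) to the $v-1$ saturated indices with $A'=A$. Each
$y\in A$ contributes $v-1-f_y\ge\vv_y(Q)-1$. Call $y$ \emph{deficient} if
equality holds. If $y$ is deficient and $\vv_y(Q)=1$, then
$f_y=v-1\ge1$, so all $v-1$ subwords concerned begin with $y$. Hence at
most one deficient value occurs only once in $Q$. A value outside $A_1$
occurs only among the $m+r_2$ letters in $Q_0$ or in classes of size at
least two. So there are at most $|A_1|+(m+r_2+1)/2$ deficient values.
The three unsaturated indices contribute at least
$3|B|/2\ge |B|+m/2$. By \eqref{equation:Bsize}, the total is at least
$$r-|A_1|-\frac{m+r_2+1}{2}
+\Bigl(m-1+|A_1|+\frac{r_2}{2}\Bigr)+\frac m2
=r+m-\frac32\ge r+t.$$

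\smallskip
\noindent\emph{Case 3: at most two indices are unsaturated.}
Choose $v$ saturated indices, and let $i_1,i_2$ be the other two. Let
$\mu_i$ be the number of letters of $P_i$ with value in $A$. In
Claim~2(c) for the $v$ chosen indices, \eqref{equation:count} gives
$$f_y\le v-\vv_y(Q)-\vv_y(P_{i_1})-\vv_y(P_{i_2}).$$
So these indices contribute at least $r+\mu_{i_1}+\mu_{i_2}$. It now
suffices to show that $2\delta_i+\mu_i\ge t+1$ for every $i$.

If $i$ is unsaturated, then $2\delta_i\ge|B|\ge t+2$. Let $i$ be
saturated, and put $u_k=z_1\cdots z_k$ for $k\in[0,t+1]$. The elements
$p_iu_k$ are distinct and lie in $X_iB$. If $p_iu_k\in X_i$, then $u_k$
is the product of a unique prefix of $P_i$. Its length $\lambda_k$ is at
most $k$, by Claim~1.

Suppose that $k\in[0,t]$ and that both $p_iu_k$ and $p_iu_{k+1}$ lie in
$X_i$. If $\lambda_{k+1}<\lambda_k$, then the subword between the two
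prefixes has product $z_{k+1}^{-1}$ and length at most $k$. Together with
$z_{k+1}$ it forms a product-one subsequence of $W$ of length at most
$t+1$, which is impossible. So $\lambda_{k+1}>\lambda_k$, and the subword
between the prefixes has product $z_{k+1}$. By Claim~1 it is a single
letter, with value in $A$. Different values of $k$ give different letters
of $P_i$, so this situation occurs for at most $\mu_i$ values of $k$.

For every other $k\in[0,t]$, one of $p_iu_k$ and $p_iu_{k+1}$ lies in
$X_iB\setminus X_i$. Each element of this set serves at most two values
of $k$. Therefore $t+1\le\mu_i+2\delta_i$. This proves
\eqref{equation:surplus}, and with it the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:order}]
Let $g$ lie in the coset of $G'$ containing $\pi(W)$, and put
$W^*=W\bd g^{-1}$. By Lemma~\ref{lemma:balanced}(i), the sequence $W^*$
is $G$-balanced. Suppose that it is not product-one, and choose a
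subgroup $K$ maximal such that $W^*$ is not $K$-balanced. Then $K\ne G$,
and Proposition~\ref{proposition:key}(i) shows that at most $|G:K|-2$
terms of $W^*$ lie outside $K$. This contradicts the hypothesis. Hence
$W^*$ has an ordering with product $1$. Shifting it so that $g^{-1}$
comes last, we obtain $g\in\pi(W)$.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Put $n=|G|$ and $d=\mathsf d(G)$. Take a sequence of length $d$ with no
nonempty product-one subsequence, and adjoin $N-1$ copies of $1$. The
result has no product-one subsequence of length $N$. So no length smaller
than $N+d$ has the stated property.

If $G$ is cyclic, or dihedral of order $2m$ with $m$ odd, then
$\exp(G)=n$. In that case we apply Lemma~\ref{lemma:dihedral} $N/n$ times
and concatenate the resulting subsequences. Assume from now on that $G$
is not one of these groups. By Lemma~\ref{lemma:davenport}, we have
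$1\le d\le n/2$ and $\mathsf D(G)\le 3n/4$.

Suppose that some sequence $S$ of length $N+d$ has no product-one
subsequence of length $N$. Choose such an $S$ with $t=\vv_1(S)$ as large
as possible, and put $S'=S_{G\setminus\{1\}}$.

\claim{4} We have $t\le d-1$, and $S'$ has no product-one subsequence
with length in $[1,t+1]$.

\pf{Claim 4} The $t$ copies of $1$ form a $1$-ladder. If $t\ge d$,
Lemma~\ref{lemma:ladder} gives a product-one subsequence of length $N$, a
contradiction.

Suppose that $U\mid S'$ is product-one and $1\le|U|\le t+1$. Replace the
terms of $U$ in $S$ by copies of $1$. By the choice of $S$, the new
sequence has a product-one subsequence of length $N$. This subsequence
must contain at least $t+1\ge|U|$ copies of $1$. Replacing $|U|$ of them
by $U$ gives a product-one subsequence of $S$ of length $N$, again a
contradiction. \qed

\medskip
Call a subgroup $H\ne\{1\}$ \emph{heavy} if
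$$|S_H|\ge N-|G:H|+2.$$
The group $G$ itself is heavy. Choose a heavy subgroup $K$ of least order
$k$, and put $q=n/k$. Let $g$ be a term of $S_K$ of largest multiplicity
$v$. If every heavy subgroup contains $g$, put $\kappa=0$. Otherwise, let
$K_1$ be a heavy subgroup of largest index among those not containing
$g$. Write $k_1$ for its order and $q_1$ for its index, and put
$\kappa=q_1-1$. In either case $\kappa\le q-1$.

\claim{5} We have $v\ge q$. If $q\ge2$, then $t\le k-2$.

\pf{Claim 5} We may assume that $q\ge2$. Since $t\le n/2-1$ and
$(q-2)(k-2)\ge0$,
$$|S'_K|\ge n-q+2-t\ge \frac n2-q+3\ge k.$$
By Lemma~\ref{lemma:short}, the sequence $S'_K$ has a nonempty
product-one subsequence of length at most $k$. Claim~4 now gives
$t\le k-2$. Consequently $|S'_K|\ge n-q+4-k>(q-1)(k-1)$, so one of the
$k-1$ nonidentity elements of $K$ occurs at least $q$ times. \qed

\claim{6} The sequence $S_K\bd(g^{[\kappa]})^{[-1]}$ contains a
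$g$-ladder of length
$$w_0\ge|S_K|-\kappa-k+1.$$

\pf{Claim 6} Start with the $v-\kappa\ge1$ available copies of $g$, each
as a block. Extend this ladder within $S_K\bd(g^{[\kappa]})^{[-1]}$ for
as long as possible. Let $w_0$ be its final length, let $T$ be the
sequence of unused terms, and put $b=w_0+1$. Then $T$ contains no
$g$-block with length in $[1,b]$. Applying Lemma~\ref{lemma:short} to the
translate of $T$ by $g^{-1}$, we get
\begin{equation}\label{equation:T}
\sum_{y\in K}\min\{\vv_y(T),b\}\le k-1.
\end{equation}
If $b\ge v$ or $b\ge k$, this says that $|T|\le k-1$, which is the claim.

Suppose that $b<v$ and $b\le k-1$. Since $b\ge v-\kappa+1$, we have
$b\ge2$, $k\ge3$ and $q\ge2$. Also $v\le b+q-2\le bq/2$. Hence
\eqref{equation:T} gives $|T|\le(k-1)v/b\le(k-1)q/2$, and so
$$(k-1)q+2\le|S_K|=\kappa+w_0+|T|\le(q-1)+(k-2)+\frac{(k-1)q}{2}.$$
This simplifies to $(k-3)q/2\le k-5$, which is false for $k\ge3$ and
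$q\ge2$. \qed

\claim{7} The sequence $S\bd(g^{[\kappa]})^{[-1]}$ contains a $g$-ladder
of length at least $d$.

\pf{Claim 7} If $q=1$, Claim~6 gives $w_0\ge N+d-n+1>d$. Let $q\ge2$.
Then $w_0\ge n-q-\kappa-k+3$. If $\kappa=0$, this exceeds $n/2$. If
$k\ge4$, then
$$w_0\ge n-2q-k+4=\frac n2+\frac{(q-2)(k-4)}{2}\ge d.$$
It remains to treat $k\in\{2,3\}$ with $\kappa>0$. Then
$K=\langle g\rangle$, $K\cap K_1=\{1\}$ and $k_1\ge k$, while $t\le1$ by
Claim~5. We may assume that $w_0\le d-1\le n/2-1$.

We show that any $w_0+1$ terms from $K_1$ contain a nonempty $g$-block.
By Lemma~\ref{lemma:short}, applied to the direct product of $K_1$ and a
cyclic group of order $k$, any $kk_1$ terms from $K_1$ contain a nonempty
product-one subsequence of length divisible by $k$. Such a subsequence is
a $g$-block.

If $k=2$, then $t=0$, so $S_K$ consists of copies of $g$ and
$w_0=|S_K|-\kappa\ge n/2+3-q_1$. Thus $q_1\ge4$, and
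$$w_0+1\ge\frac n2+4-q_1=2k_1+\frac{(k_1-2)(q_1-4)}{2}\ge2k_1.$$
If $k=3$, then $w_0\ge 2n/3+1-q_1$. Since $w_0\le n/2-1$, we get
$q_1(6-k_1)\ge12$. Hence $k_1$ is $3$, $4$ or $5$, and correspondingly
$w_0+1$ is at least $6$, $12$ or $30$. In the last two cases
$w_0+1\ge3k_1$. In the first, the Erd\H{o}s-Ginzburg-Ziv theorem gives a
product-one subsequence of length $3$.

Now extend the ladder of Claim~6 by blocks from $S_{K_1}$. As long as its
length $w$ is less than $d$, the number of unused terms of $S_{K_1}$ is
at least
$$|S_{K_1}|-t-(w-w_0)\ge(n-q_1+2)-1-\Bigl(\frac n2-1\Bigr)+w_0\ge w_0+2.$$
They contain a nonempty $g$-block of length at most $w_0+1\le w+1$. So
the ladder can be extended until its length is at least $d$. \qed

\medskip
By Claim~7 and Lemma~\ref{lemma:ladder}, there is a
$\langle g\rangle$-balanced subsequence $W\mid S$ with $|W|=N$ and
$\vv_g(W)\ge\kappa$. By assumption, $W$ is not product-one. Choose a
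subgroup $H$ maximal such that $W$ is not $H$-balanced. Then $g\notin H$,
and Proposition~\ref{proposition:key}(i) gives
\begin{equation}\label{equation:final}
\kappa\le|W_{G\setminus H}|\le|G:H|-2.
\end{equation}
If $H\ne\{1\}$, then $H$ is heavy by \eqref{equation:final}. The
definition of $\kappa$ then gives $\kappa\ge|G:H|-1$, a contradiction.

Hence $H=\{1\}$. By the maximality of $H$ and
Lemma~\ref{lemma:balanced}(iv), the center of $G$ is trivial. The
sequence $W'=W_{G\setminus\{1\}}$ has length at least $n-t$. It is not
product-one, but it is $\langle x\rangle$-balanced for every $x\ne1$.

By Claim~4 and Lemma~\ref{lemma:short},
$$\sum_{y\in G}\min\{\vv_y(S'),t+1\}\le n-1,
\qquad\text{while}\qquad |S'|=N+d-t>n.$$
So some element $y$ occurs in $S'$ at least $t+2$ times, and then
$\ord(y)\ge t+2$ by Claim~4. The same inequality shows that $S'$ has at
most $n-1-t$ distinct terms. Therefore $\mathsf h(W')\ge2$, and
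Proposition~\ref{proposition:key}(ii) applies to $W'$. Since
$|W'|\ge n-t$, it yields $n-t\le\mathsf D(G)-2$. Thus
\begin{equation}\label{equation:order}
\ord(y)\ge t+2>n-\mathsf D(G)\ge\frac n4,
\end{equation}
and $\langle y\rangle$ has index $2$ or $3$ in $G$.

Suppose that the index is $2$, and take $s\notin\langle y\rangle$. The
elements $s^2$ and $ysys^{-1}$ commute with both $y$ and $s$, so they
equal $1$. Hence $G$ is dihedral, and $\ord(y)$ is odd because the center
is trivial. This case was excluded.

Suppose that the index is $3$ and $\langle y\rangle$ is not normal. The
core of $\langle y\rangle$ is centralized by two distinct conjugates of
this maximal subgroup, so it is central and hence trivial. Then $G$ is
the dihedral group of order $6$, which was also excluded.

Finally, suppose that $\langle y\rangle$ is normal of index $3$. An
involution in $\langle y\rangle$ would be central, so $n$ is odd.
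Lemma~\ref{lemma:davenport}(ii) gives $\mathsf D(G)\le2n/3$, and
\eqref{equation:order} then gives $\ord(y)>n/3$. This contradiction
proves the second assertion of the theorem. The first is the case $N=n$.
\end{proof}

Every estimate for $\mathsf d(G)$ now gives an estimate for $E(G)$. In
particular we obtain a new proof of the following theorem of Qu
\cite{Qu}.

\begin{corollary}\label{corollary:bounds}
Let $G$ be a noncyclic group, and let $p$ be the least prime divisor of
$|G|$. Then
$$E(G)\le|G|+\frac{|G|}{p}+p-2\le\frac{3|G|}{2}.$$
If $G$ has no cyclic subgroup of index $p$, then $E(G)\le|G|+|G|/p-1$.
\end{corollary}

\begin{proof}
Qu, Li and Teeuwsen proved that $\mathsf d(G)\le|G|/p+p-2$, and that
$\mathsf d(G)\le|G|/p-1$ when $G$ has no cyclic subgroup of index $p$;
see \cite{QLT} and \cite[Lemma~2.1]{Qu}. Now apply
Theorem~\ref{theorem:main}. The second displayed inequality holds because
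$|G|\ge2p$.
\end{proof}

\end{document}
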